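\documentclass[aps,11pt,nofootinbib]{revtex4-2}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\newcommand{\rH}{r_{\mathrm{H}}}
\newcommand{\rI}{r_{\mathrm{I}}}
\newcommand{\pc}{p_{\mathrm{c}}}
\newcommand{\yc}{y_{\mathrm{c}}}
\newcommand{\lc}{\ell_{\mathrm{c}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Half-escape radius for photon emission near a Kerr black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability $P$ that a photon from an isotropic source outside a subextremal Kerr black hole reaches infinity. We show that the critical radial momentum for escape is a concave function of the impact parameter. This gives algebraic sufficient conditions for $P>1/2$ and for $P<1/2$ at any position and velocity. In particular, every freely falling source that does not end in the black hole has $P>1/2$ at all times, whatever its eccentricity or inclination. For the plunge from the prograde innermost stable circular orbit (ISCO), we prove that $P$ decreases strictly for every spin $a$, and we enclose the unique radius $r_0$ at which $P=1/2$ between two algebraic radii. In units of the black hole mass, $r_0=2\sqrt3-(5\sqrt2/6)a+O(a^2)$ for slow rotation, and $(r_0-1)/\sqrt{1-a^2}$ tends to a constant $X_0\simeq5.56$ as $a\to1$. The fraction of the interval from the horizon to the ISCO that lies inside $r_0$, previously estimated to be about one half, therefore tends to zero in the extremal limit.
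\end{abstract}
\maketitle

\section{Introduction}
\label{sec:1}
The image of M87*~\cite{EHT} and the flares orbiting Sagittarius~A*~\cite{GRAVITY} are formed by light emitted within a few gravitational radii of a black hole. Part of such light is captured. The simplest measure of how well a source can be seen is the fraction $P$ of its photons that reach infinity, for emission that is isotropic in its rest frame. A static source near a Schwarzschild black hole has $P=1/2$ on the photon sphere~\cite{Synge}, and this value has become a customary threshold of observability.

For circular equatorial orbits of the Kerr spacetime, numerical integration gives $P>1/2$~\cite{INO,GHL}. Igata, Kohri, and Ogasawara~\cite{IKO} followed a source plunging from the innermost stable circular orbit (ISCO). For a list of spins up to $a=0.9999M$, they found numerically that $P$ falls monotonically and crosses $1/2$ at a radius $r_0$ roughly halfway between the ISCO and the horizon. Su, Guo, Yan, and Chen~\cite{Su} extended the numerical study to the other equatorial geodesics, and Mummery~\cite{Mummery} computed capture fractions for disk emission laws. In the near-horizon region of a nearly extremal black hole, exact values are known for the ISCO~\cite{GHL} and for sources with zero angular momentum at two locations~\cite{YGC}. General equatorial geodesics in that region, including the plunge, were treated numerically in Ref.~\cite{YHGC}, where $P>1/2$ was found for the sources that leave the region.

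These computations leave several questions open. Is there a general reason why $P$ exceeds $1/2$ on so many orbits, and does it survive off the equatorial plane? What determines $r_0$, and does the halfway estimate hold for all spins?

We answer these questions analytically. The main tool is a concavity property of the escape threshold, which places the escape cone between circular cones. It shows that $P\leq1/2$ is possible only for a source whose free fall ends in the black hole. For the plunge of Ref.~\cite{IKO}, we prove the monotonicity of $P$, bound $r_0$ on both sides, and determine $r_0$ at both ends of the spin range. No numerical integration is used. The decimals below are either quoted from the literature or evaluated from the displayed equations.

Section~\ref{sec:2} fixes the notation for Kerr geodesics. Section~\ref{sec:3} establishes the concavity and derives linear conditions for photon escape. Section~\ref{sec:4} relates these conditions to the motion of the emitter. Section~\ref{sec:5} contains the results on $P$ and $r_0$, and Sec.~\ref{sec:6} discusses their scope. The longer calculations are in the appendices. We set $G=c=M=1$.

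\section{Geodesics in the Kerr spacetime}
\label{sec:2}
In Boyer-Lindquist coordinates, the metric is
\begin{align}
\dd s^2=-\frac{\Delta}{\Sigma}(\dd t-a\sin^2\theta\,\dd\varphi)^2
+\frac{\Sigma}{\Delta}\dd r^2+\Sigma\,\dd\theta^2
+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)\dd\varphi-a\,\dd t\right]^2,
\label{eq:metric}
\end{align}
where $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=(r-1)^2-\kappa^2$, and $\kappa=\sqrt{1-a^2}$. We assume $0\leq a<1$ and work outside the horizon $\rH=1+\kappa$. From now on, $r$ is the emission radius and $\rho$ is the running radius along a geodesic.

A geodesic with mass $m=0$ or $1$ has conserved energy $E$, angular momentum $L$, and Carter constant~\cite{Carter}
\begin{align}
K=p_\theta^2+\frac{(L-aE\sin^2\theta)^2}{\sin^2\theta}+m^2a^2\cos^2\theta .
\end{align}
We write
\begin{align}
j=L-aE,\qquad J=aj,\qquad p=\Sigma\dot r,\qquad \Pi(\rho)=E\rho^2-J .
\end{align}
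Without an argument, $\Delta$ and $\Pi$ are evaluated at $r$. A photon with $|L|\geq a|E|$ has $K\geq j^2$, because $K-j^2=p_\theta^2+\cos^2\theta\,(L^2/\sin^2\theta-a^2E^2)$. The radial equation is
\begin{align}
p^2=\Delta(\rho)\left[V(\rho)^2-K-m^2\rho^2\right],\qquad
V(\rho)=\frac{\Pi(\rho)}{\sqrt{\Delta(\rho)}} .
\label{eq:radial}
\end{align}
The four squares in Eq.~\eqref{eq:metric} define Carter's orthonormal frame, in which the time and radial components of the momentum are $\Pi/\sqrt{\Sigma\Delta}$ and $p/\sqrt{\Sigma\Delta}$. Hence a future-directed momentum has $\Pi>0$ and $|p|\leq\Pi$, with $|p|<\Pi$ if it is timelike. At a fixed point, $E$, $j$, and $p$ are linear functions of the momentum.

For $s>\rH$, put $\tau=s-1$ and define
\begin{align}
B(s)=s^2-\frac{2s\Delta(s)}{\tau}=1+2\kappa^2-\tau^2+\frac{2\kappa^2}{\tau},
\qquad C(s)=\frac{4s^2\Delta(s)}{\tau^2}.
\label{eq:BC}
\end{align}
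These are the values of $J/E$ and $K/E^2$ on a spherical photon orbit of radius $s$, when one exists~\cite{Teo}. The function $B$ decreases strictly from $\rH^2$ to $-\infty$, and
\begin{align}
V'(\rho)=\frac{2E\rho\Delta(\rho)-(\rho-1)\Pi(\rho)}{\Delta(\rho)^{3/2}}
=\frac{(\rho-1)[J-EB(\rho)]}{\Delta(\rho)^{3/2}} .
\label{eq:Vprime}
\end{align}
Null and timelike momenta therefore fall into three types:
\begin{itemize}
\item[(i)] $E\leq0$. Then $V'<0$ wherever $\Pi>0$.
\item[(ii)] $E>0$ and $J\geq E\rH^2$. Then $V'>0$, and $V$ tends to $0$ or $-\infty$ at the horizon.
\item[(iii)] $E>0$ and $J<E\rH^2$. Then $J=EB(s)$ for a unique $s$, which we call the barrier radius. The function $V$ decreases for $\rho<s$, increases for $\rho>s$, and has the minimum $E\sqrt{C(s)}$.
\end{itemize}

\section{Linear conditions for photon escape}
\label{sec:3}
Photon escape has been completely classified in terms of impact parameters~\cite{IKO,OI}. We first restate the classification in the variables $(E,J,p)$. Put $x=r-1$, and let $B$ and $C$ stand for $B(s)$ and $C(s)$. Equation~\eqref{eq:BC} gives the polynomial identity in $r$
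\begin{align}
(r^2-B)^2-C\Delta=(s-r)^2W,\qquad
W=(r+s)^2-\frac{C}{s}=(x+\tau)^2+4x+\frac{4\kappa^2s}{\tau^2}.
\label{eq:W}
\end{align}
Since $W>0$ outside the horizon, the critical radial momentum
\begin{align}
\pc(s)=(s-r)\sqrt{W}
\end{align}
is smooth.

A photon of type (i) cannot reach infinity. If $E<0$, then $\Pi$ would become negative, and if $E=0$, then $V\to0$ while $K>0$. A photon of type (ii) has $K>0$, since $K=0$ implies $J\leq0$. It is therefore reflected if it moves inward, and it always escapes. For type (iii), we have $p^2-E^2\pc^2=\Delta(E^2C-K)$. If $r>s$, the photon escapes when $p\geq0$ or $K>E^2C$. If $r\leq s$, it escapes when $p>0$ and $K<E^2C$. Both cases reduce to
\begin{align}
\text{a photon of type (iii) escapes}\quad\Longleftrightarrow\quad p>E\pc(s).
\label{eq:escape}
\end{align}
The polar angle of the emission point does not enter.

We now regard $\pc$ as a function of $B$ at fixed $r$. Equation~\eqref{eq:BC} gives $\dd C/\dd B=-4s/\tau$, so the derivative of Eq.~\eqref{eq:W} is
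\begin{align}
\frac{\dd \pc^2}{\dd B}=-2(r^2-B)+\frac{4s\Delta}{\tau}=2(r-s)N,
\qquad N=x+\tau+\frac{2x}{\tau}.
\end{align}
Using $N^2-W=4s\Delta/\tau^2$, we obtain
\begin{align}
\frac{\dd \pc}{\dd B}=-\frac{N}{\sqrt W},\qquad
\frac{W}{N^2}=1-4\Delta\left[\frac{\tau^2}{\sqrt s}+x\left(\sqrt s+\frac1{\sqrt s}\right)\right]^{-2}.
\end{align}
The square bracket increases with $s$ for $s>1$. Thus $N/\sqrt W$ is greater than $1$ and decreases with $s$, so it increases with $B$. We conclude that \textit{$\pc$ is a strictly concave function of $B$ at every radius outside the horizon}.

A concave function lies below its tangents and above its chords. The tangent at an arbitrary $s>\rH$ defines a linear function of the momentum,
\begin{align}
\ell_s&=p-E\pc(s)+\frac{N}{\sqrt W}\,[J-EB(s)]\nonumber\\
&=p-\frac{N}{\sqrt W}\,\Pi+E\left[\frac{N}{\sqrt W}(r^2-B)-\pc(s)\right].
\label{eq:ls}
\end{align}
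The last bracket is positive because $r^2-B>|\pc|$. Hence $\ell_s<0$ for every photon of type (i). A photon of type (iii) with $\ell_s>0$ satisfies the condition~\eqref{eq:escape} by concavity. Since photons of type (ii) always escape, every photon with $\ell_s>0$ escapes.

For the chord, we use the prograde and retrograde circular photon orbits~\cite{BPT}. Their radii are
\begin{align}
r_{1,2}=2+2\cos\left[\tfrac23\arccos(\mp a)\right].
\end{align}
With $h_i=r_i^{3/2}$, and with the upper sign for $i=1$, they satisfy $j/E=\pm h_i$, $B(r_i)=\pm ah_i$, $C(r_i)=h_i^2$, and $\sqrt{\Delta(r_i)}\pm a=\sqrt{r_i}$. Define
\begin{align}
&\alpha_1=\frac{h_2E+j}{h_1+h_2},\qquad \alpha_2=\frac{h_1E-j}{h_1+h_2},\\
&\lc=p-\sum_{i=1}^2\alpha_i\,\pc(r_i)=p+\sum_{i=1}^2\alpha_i(r-r_i)\sqrt{r(r+2r_i)} .
\label{eq:lc}
\end{align}
We claim that every escaping photon has $\lc>0$. Such a photon has $E>0$. If $\alpha_1,\alpha_2\geq0$, it is of type (iii), and the claim follows from Eq.~\eqref{eq:escape} and concavity.

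Suppose instead that $\alpha_2<0$. Then $L>aE$, so $K\geq j^2$. The identity
\begin{align}
\Pi(r_i)\mp\sqrt{\Delta(r_i)}\,j=\sqrt{r_i}\,(h_iE\mp j)
\label{eq:forbid}
\end{align}
shows that the photon cannot be at $r_1$. Since it escapes, $r>r_1$. Its data $(E,j,p)$ lie in the three-dimensional Lorentz cone $\Pi\geq\sqrt{p^2+\Delta j^2}$. The plane $\lc=0$ is spanned by the two null vectors $(1,\pm h_i,\pc(r_i))$, so it meets the cone only where $\alpha_1,\alpha_2\geq0$. The part of the cone with $\alpha_2<0$ is convex, and $\lc$ therefore has a single sign on it. This part contains $(1,h_1+\epsilon,0)$ for small $\epsilon>0$, where $\lc$ is close to $-\pc(r_1)>0$. The sign is thus positive. If $\alpha_1<0$, then $L<-aE$, and the same argument applies with $r_2$ and $(1,-h_2-\epsilon,0)$.

We have shown that, for a photon momentum $k$ at any exterior point and for any $s>\rH$,
\begin{align}
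\ell_s(k)>0\quad\Longrightarrow\quad\text{the photon escapes}\quad\Longrightarrow\quad\lc(k)>0 .
\label{eq:sandwich}
\end{align}

\section{Motion of the emitter}
\label{sec:4}
In this section, $E$, $j$, $K$, and $p$ belong to an emitter with four-velocity $u$. The condition that will control $P$ is
\begin{align}
u\text{ is of type (ii), or }u\text{ is of type (iii) and }p>E\pc(s),
\label{eq:star}
\end{align}
where $s$ is the barrier radius of $u$. It says that a photon with the same $E$, $L$, and $p$ as the emitter escapes. For equatorial motion, this is the photon emitted normal to the orbital plane in the rest frame. For type (iii), we define the constant of motion
\begin{align}
r_>^2=E^2C(s)-K,\qquad\text{where}\quad B(s)=J/E .
\label{eq:rgt}
\end{align}
Equations~\eqref{eq:radial} and \eqref{eq:W} then give
\begin{align}
p^2-E^2\pc(s)^2=\Delta\,(r_>^2-r^2).
\label{eq:diff}
\end{align}
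In particular, the condition~\eqref{eq:star} holds whenever $r>s$ and $r^2>r_>^2$.

Let us follow a geodesic that violates the condition~\eqref{eq:star} at some point. Its radial motion is governed by $F(\rho)=V^2-K-\rho^2$. There are three cases.
\begin{itemize}
\item For type (i), $F'<-2\rho$ along the orbit and on $(\rH,r]$. Any outward motion ends at a simple turning point, and nothing stops the inward motion.
\item For type (iii) with $r<s$, we have $F'\leq-2\rho$ on $(\rH,s]$, so nothing stops the inward motion. If $0<p\leq E\pc$, Eq.~\eqref{eq:diff} gives $F(s)=r_>^2-s^2<0$, and the emitter turns back before it reaches $s$.
\item For type (iii) with $r\geq s$, we have $p\leq E\pc\leq0$ and $r^2\leq r_>^2$. Hence $F(\rho)\geq r_>^2-\rho^2>0$ for $\rho<r$. The value $p=0$ requires $r=s$, where $F'=-2r$, so the emitter also moves inward in that case.
\end{itemize}
In all three cases $\Pi(\rH)>0$, and the horizon is reached in finite proper time. Thus \textit{a timelike geodesic that violates the condition~\eqref{eq:star} at any point falls into the black hole}.

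We next consider the equatorial plunge from the ISCO radius $\rI$. Here $K=j^2$, and the radial potential has a triple root~\cite{Cunningham,MB}:
\begin{align}
p=-\sqrt{\frac{2r}{3\rI}}\,(\rI-r)^{3/2},\qquad
E^2=1-\frac{2}{3\rI},\qquad j=\pm\frac{\rI}{\sqrt3}.
\label{eq:plunge}
\end{align}
The upper sign refers to the prograde orbit. For that orbit, the remaining relation $a^2+2aEj+j^2=2\rI$ between the coefficients of the potential is solved by
\begin{align}
\omega=\sqrt{3\rI-2}\in(1,4],\qquad
a=\frac{\sqrt{\rI}}{3}(4-\omega),\qquad
\kappa^2=\frac{(\omega-1)^3(5-\omega)}{27}.
\label{eq:omega}
\end{align}

For either sign, $F(\rI)=F'(\rI)=0$ gives $V'(\rI)>0$, while $V>\rho$ along the plunge. The plunge is therefore of type (iii), with $s<\rI$. From $F(s)>0$ and $V(s)<V(\rI)$, we obtain $s<r_><\rI$.

Both $\alpha_i$ are positive on the plunge. One is positive because of the sign of $j$. The other is positive by Eq.~\eqref{eq:forbid}, because the emitter crosses the circular photon orbit of its own sense of rotation. The equation $\lc(u)=0$ reads
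\begin{align}
\sum_{i=1}^2\alpha_i(r-r_i)\sqrt{r+2r_i}=\sqrt{\frac{2}{3\rI}}\,(\rI-r)^{3/2}.
\label{eq:rlt}
\end{align}
The left side has positive derivative, and the right side decreases. Moreover, $\lc(u)<0$ at $r=r_1$, while concavity gives $\lc(u)\geq p-E\pc(s)=0$ at $r=r_>$. Equation~\eqref{eq:rlt} thus has a unique root $r_<$, with $r_1<r_<\leq r_>$, and $\lc(u)<0$ for $r<r_<$.

\section{Escape probability and the half-escape radius}
\label{sec:5}
Up to scale, the momentum of an emitted photon is $k=u+n$, where $n$ is uniformly distributed on the unit sphere orthogonal to $u$. For a linear function $\ell$, the directions with $\ell(u)+\ell(n)>0$ form a spherical cap. This cap is larger than a hemisphere if $\ell(u)>0$ and smaller if $\ell(u)<0$. By Eq.~\eqref{eq:sandwich}, $P>1/2$ if $\ell_s(u)>0$ for some $s$, and $P<1/2$ if $\lc(u)<0$.

For an emitter of type (iii), we choose $s$ to be its barrier radius, so that $\ell_s(u)=p-E\pc(s)$. For type (ii), we let $s\to\rH$. Then $\pc\to\rH^2-r^2$, and the limit of $\ell_s(u)$ is at least $p+\Pi>0$. We arrive at our first result: \textit{for any position outside the horizon and any four-velocity,}
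\begin{align}
P>\tfrac12\quad\text{if the condition~\eqref{eq:star} holds},\qquad
P<\tfrac12\quad\text{if }\lc(u)<0 .
\label{eq:main1}
\end{align}
Together with Sec.~\ref{sec:4}, it shows that \textit{a freely falling emitter that never enters the black hole has $P>1/2$ at every point of its orbit}. This covers all stable and unstable circular or spherical orbits, all eccentric and inclined bound orbits that avoid the horizon, and all scattering orbits. The constant $1/2$ cannot be raised (see Appendix~\ref{sec:A}).

For the plunge from the ISCO, Eq.~\eqref{eq:main1} gives $P<1/2$ for $r<r_<$ and $P>1/2$ for $r>r_>$. To show that $1/2$ is crossed only once, we need a formula for $P$. On the equatorial plane, the components in Carter's frame are
\begin{align}
(u^0,u^1,u^2,u^3)=\left(\frac{\Pi}{r\sqrt\Delta},\frac{p}{r\sqrt\Delta},0,\frac jr\right),
\qquad k\propto(\cosh y,\sinh y,\sin\psi,\cos\psi),
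\end{align}
where $(y,\psi)$ are Mercator coordinates on the sky. Write $c=\cos\psi$ and normalize the photon to $K=1$. It then has $J=ac$, and it can move only where its energy is at least $U(\rho)=[\sqrt{\Delta(\rho)}+ac]/\rho^2$. We have
\begin{align}
U'=\frac{2(Z-ac)}{\rho^3},\qquad
Z(\rho)=\frac{\rho(\rho-1)}{2\sqrt{\Delta(\rho)}}-\sqrt{\Delta(\rho)},\qquad
Z'=-\frac{(\rho-1)^3+\kappa^2}{2\Delta(\rho)^{3/2}} .
\label{eq:Z}
\end{align}
Since $Z=B/\sqrt C$ decreases from $\infty$ to $-\infty$, the potential $U$ has a single maximum. It lies at the root $s$ of $Z(s)=ac$, which is smooth in $a$ and $c$, and its height is $1/\sqrt C$. The argument leading to Eq.~\eqref{eq:escape} shows that the photon escapes exactly when $y>\yc$, where
\begin{align}
\sinh\yc=\frac{(s-r)\sqrt W}{\sqrt{C\Delta}},\qquad
\cosh\yc=\frac{r^2-B}{\sqrt{C\Delta}}=\frac{r^2U(s)-ac}{\sqrt\Delta}.
\label{eq:yc}
\end{align}
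This is the known boundary of the shadow~\cite{Grenzebach,PRO} in Mercator form. Including aberration, we obtain
\begin{align}
P=\frac1{4\pi}\int_0^{2\pi}\dd\psi\int_{\yc}^\infty\frac{\dd y}{\Omega^2},\qquad
\Omega=u^0\cosh y-u^1\sinh y-u^3\cos\psi .
\label{eq:P}
\end{align}

In Appendix~\ref{sec:B}, we differentiate Eq.~\eqref{eq:P} along the prograde plunge and find
\begin{align}
\frac{\dd P}{\dd r}=\frac1{4\pi}\int_0^{2\pi}\frac{\dd\psi}{\Omega^2|_{y=\yc}}
\left[\frac1{u^0}\frac{\dd u^1}{\dd r}+\frac{H}{\tau\Delta\sqrt W}\right],
\label{eq:dP}
\end{align}
where $H$ is given by Eq.~\eqref{eq:H}. We also prove there that $H\geq0$ for every $\psi$. The first term is strictly positive, since $u^1$ is a negative constant times $(\rI-r)^{3/2}/\sqrt{r\Delta}$. This gives our second result: \textit{for every $0\leq a<1$, the prograde plunge has $\dd P/\dd r>0$ on $\rH<r<\rI$. There is exactly one radius $r_0$ with $P=1/2$, and}
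\begin{align}
r_1<r_<\leq r_0\leq r_><\rI ,
\label{eq:main2}
\end{align}
\textit{where $r_<$ and $r_>$ are fixed by the algebraic equations~\eqref{eq:rlt} and \eqref{eq:rgt}.}

Table~\ref{table:1} compares the bounds with the numerical values of Ref.~\cite{Su}. The two bounds coincide for $a=0$ and agree to first order in $a$. As shown in Appendix~\ref{sec:A}, they give
\begin{align}
r_0=2\sqrt3-\frac{5\sqrt2}{6}\,a+O(a^2).
\label{eq:slow}
\end{align}

\begin{table}[t]
\caption{The bounds $r_<$ and $r_>$, rounded outward, compared with the numerical values of Ref.~\cite{Su} and with the halfway estimate. The last column refers to the retrograde plunge.}
\label{table:1}
\begin{tabular}{lccccc}
\hline\hline
$a$&$0$&$0.5$&$0.9$&$0.99$&$0.9$ (retrograde)\\
\hline
$r_<$&$2\sqrt3$&$2.751$&$1.787$&$1.265$&$4.240$\\
$r_0$ from Ref.~\cite{Su}~~&~$3.464$~&~$2.756$~&~$1.801$~&~$1.281$~&$4.282$\\
$r_>$&$2\sqrt3$&$2.759$&$1.811$&$1.295$&$4.304$\\
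$(\rI+\rH)/2$&$4$&$3.050$&$1.878$&$1.298$&$5.077$\\
\hline\hline
\end{tabular}
\end{table}

Finally, let $a\to1$ with $r=1+\kappa X$ and $X>1$ fixed. The boundary of the escape cone then tends to three circular arcs, and the enclosed area can be found in closed form. Appendix~\ref{sec:C} does this for an arbitrary equatorial velocity. For the prograde plunge, the limit of $P$ is
\begin{align}
P_\infty(X)=\frac5{12}+\frac{1}{\sqrt5\,\pi}\arctan\frac{\sqrt{15}\,(X-1)}{3X+5}
-\frac{2}{\pi\sqrt{9(X^2-1)^2+16}}\arccos\left(-\frac{4\sqrt3\,X}{3X^2+5}\right).
\label{eq:Pinf}
\end{align}
This function increases strictly from $0$ at the horizon to $5/12+\arctan\sqrt{5/3}/(\sqrt5\pi)$ as $X\to\infty$, which is the ISCO value of Ref.~\cite{GHL}. Let $X_0$ be the root of $P_\infty=1/2$. One has $P_\infty(5.5)\simeq0.4993$, $P_\infty(5.6)\simeq0.5004$, and $X_0\simeq5.56$.

Because $P$ is monotonic in $r$ for each $a$, the pointwise limit~\eqref{eq:Pinf} implies $(r_0-1)/\kappa\to X_0$. Equation~\eqref{eq:omega} gives $(\rI-1)^3/\kappa^2\to2$. Our third result is therefore that, \textit{as $a\to1$,}
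\begin{align}
r_0=1+[X_0+o(1)]\sqrt{1-a^2},\qquad
\frac{r_0-\rH}{\rI-\rH}=\left[\frac{X_0-1}{2^{1/3}}+o(1)\right](1-a^2)^{1/6}.
\label{eq:main3}
\end{align}
The emitter thus keeps $P>1/2$ over all but a vanishing fraction of the coordinate interval between the ISCO and the horizon. The proper radial distance from the horizon to $r_0$ tends to $\operatorname{arccosh}X_0\simeq2.40$, whereas the distance to the ISCO diverges.

The ratio $2r_0/(\rI+\rH)$ used in Ref.~\cite{IKO} does tend to $1$, but only because all three radii do. The scales $X_0\kappa$ and $(2\kappa^2)^{1/3}$ separate only when $1-a$ is well below $10^{-4}$. This explains why the behavior~\eqref{eq:main3} does not appear in the tables of Refs.~\cite{IKO,Su}.

\section{Summary and discussions}
\label{sec:6}
We have shown that the threshold for photon escape in the Kerr spacetime is concave in variables that are linear in the momentum. Its tangents give circular cones inside the escape cone, and one of its chords gives a circular cone around it. It follows that a freely falling source with $P\leq1/2$ is necessarily on its way into the black hole. For the prograde plunge from the ISCO, we have proved the monotonicity observed in Ref.~\cite{IKO} and replaced the halfway estimate by the bounds~\eqref{eq:main2} and the limits~\eqref{eq:slow} and \eqref{eq:main3}.

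The criteria~\eqref{eq:main1} use only the instantaneous position and velocity, so they apply to accelerated sources as well. They do not involve $\theta$, so along an inclined plunge they do not depend on the phase of the polar motion. Their proof uses isotropy only to assign probability $1/2$ to every hemisphere. Hence they hold for any emission pattern that is even under $n\to-n$ and positive almost everywhere, including the two-sided disk emission laws of Ref.~\cite{Mummery}. As in Ref.~\cite{IKO}, absorption is neglected.

For intermediate spins, we have bounded $r_0$ but have not found it in closed form. The monotonicity of $P$ on retrograde and inclined plunges also remains to be proved.

\appendix

\section{SCHWARZSCHILD CASE AND SLOW ROTATION}
\label{sec:A}
Let $e$ be a unit spacelike vector and $\sigma=e\cdot u$. On the sky of the emitter, the cap $e\cdot k>0$ has an angular radius $\vartheta$ with $\cot\vartheta=-\sigma$. It covers the fraction $\frac12(1+\sigma/\sqrt{1+\sigma^2})$ of the sky, and its boundary has geodesic curvature $-\sigma$.

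For $a=0$, every barrier radius is $s=3$, and $\ell_3=\lc=p+E(r-3)\sqrt{r(r+6)}$. The two caps in Eq.~\eqref{eq:sandwich} coincide. The squared norm of this linear function is $\Delta(r^4-\pc^2)/r^2=27(r-2)^2$, so
\begin{align}
P=\frac12\left(1+\frac{\sigma}{\sqrt{1+\sigma^2}}\right),\qquad
\sigma=\frac{p+E(r-3)\sqrt{r(r+6)}}{3\sqrt3\,(r-2)} .
\end{align}
This is Synge's cone~\cite{Synge} seen from a moving frame. A circular orbit has $p=0$ and $E=(r-2)/\sqrt{r(r-3)}$, which give $\sigma^2=(r-3)(r+6)/27$. Hence $P\to1/2$ as $r\to3$, and the lower bound $1/2$ for nonplunging emitters is optimal. For the plunge from the ISCO, $E^2=8/9$ and $j^2=12$, so that $r_0^2=27E^2-j^2=12$.

For small $a$, the interval $[B(r_2),B(r_1)]$ has length $a(h_1+h_2)$. The smooth function $\pc$ therefore differs from its chord by $O(a^2)$. The root of Eq.~\eqref{eq:rlt} is simple, so $r_>-r_<=O(a^2)$. From $\dd C/\dd B=-4s/\tau$ we have $C=27-6aj/E+O(a^2)$, and Eq.~\eqref{eq:omega} gives $\rI=6-(4\sqrt6/3)a+O(a^2)$. Hence
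\begin{align}
r_>^2=27-\frac{18}{\rI}-\frac{\rI^2}{3}-6ajE+O(a^2)=12-\frac{10\sqrt6}{3}\,a+O(a^2),
\end{align}
which proves Eq.~\eqref{eq:slow}.

\section{MONOTONICITY ALONG THE PLUNGE}
\label{sec:B}

\subsection{Derivative of the escape probability}
Regard $u^0$ as a function of $u^1$ and $u^3$. Direct differentiation gives
\begin{align}
u^0\frac{\partial\Omega^{-2}}{\partial u^1}=-\partial_y\Omega^{-2},\qquad
u^0\frac{\partial\Omega^{-2}}{\partial u^3}
=\partial_y\frac{\cos\psi\sinh y}{\Omega^2}+\partial_\psi\frac{\sin\psi\cosh y}{\Omega^2}.
\end{align}
Both are divergences of fields that decay as $y\to\infty$. The derivative of Eq.~\eqref{eq:P} is thus a boundary integral,
\begin{align}
\frac{\dd P}{\dd r}&=\frac1{4\pi}\int_0^{2\pi}\frac{\dd\psi}{\Omega^2|_{y=\yc}}
\left[\frac1{u^0}\frac{\dd u^1}{\dd r}-\partial_r\yc+\frac{\Gamma}{u^0}\frac{\dd u^3}{\dd r}\right],
\label{eq:dP0}\\
\Gamma&=-c\sinh\yc-(1-c^2)\cosh\yc\,\partial_c\yc .
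\end{align}
We must show that the sum of the last two terms in the bracket is nonnegative. This sum is continuous in $a$, so we may assume $a>0$.

We differentiate $\cosh\yc$ in Eq.~\eqref{eq:yc}. For the $r$ derivative we use Eq.~\eqref{eq:Vprime} and $B(s)-B(r)=(r-s)[x+\tau+2\kappa^2/(x\tau)]$. For the $c$ derivative we use $U'(s)=0$. The results are
\begin{align}
\partial_r\yc=-\frac{x\tau(x+\tau)+2\kappa^2}{\tau\Delta\sqrt W},\qquad
\partial_c\yc=-\frac{a(r+s)\sqrt C}{s^2\sqrt W}.
\end{align}
Put $Y=C/s-s^2$. Then $W=r(r+2s)-Y$ and $B+Y=C(3-s)/(2s)$. We also have $B=ac\sqrt C$, and Eq.~\eqref{eq:W} at $r=0$ gives $a^2C(1-c^2)=s^2Y$. Therefore
\begin{align}
aC\sqrt{\Delta W}\,\Gamma&=B(r-s)W+Y(r+s)(r^2-B)\nonumber\\
&=r\left[(B+Y)r(r+s)-2B(s^2+Y)\right]
=\frac{rC}{2s}\left[(3-s)r(r+s)-4B\right].
\end{align}
Inserting $B=s[s(3-s)-2a^2]/\tau$ and $\dd u^3/\dd r=-j/r^2$ turns Eq.~\eqref{eq:dP0} into Eq.~\eqref{eq:dP}, with
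\begin{align}
H&=x\tau(x+\tau)+2\kappa^2-gD,\qquad g=\frac{j\Delta}{\Pi},\qquad D=4a+\frac{D_1-4}{a},
\label{eq:H}\\
D_1&=4+\frac{(3-s)[\tau r(r+s)-4s^2]}{2s}
=\frac{\tau\,[3\tau^2+(2-\tau)x(x+\tau+3)]}{2s}.
\label{eq:D1}
\end{align}
Here $j$ and $\Pi$ belong to the emitter. The inequality $H\geq0$ follows from the two estimates
\begin{align}
&0<g\leq\frac{2x}{3},\label{eq:est1}\\
&2D\leq3\tau(x+\tau)+\frac{6\kappa^2}{x},\label{eq:est2}
\end{align}
which we now prove.

\subsection{Range of the parameters}
The condition $c^2\leq1$ means $B^2\leq a^2C$, which is equivalent to
\begin{align}
s(3-s)^2\leq4a^2,\qquad\text{or}\qquad\tau^2(3-\tau)\geq4\kappa^2 .
\label{eq:shell}
\end{align}
Let $v=\sqrt{3r-2}$, so that $x=(v^2-1)/3\leq5$ and $1<v\leq\omega\leq4$. The expression for $\kappa^2$ in Eq.~\eqref{eq:omega} increases with $\omega$ on $[1,4]$. Hence every $r\leq\rI$ satisfies
\begin{align}
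\kappa^2\geq\frac{(v-1)^3(5-v)}{27}=\frac{x^3(5-v)}{(v+1)^3}.
\label{eq:kappa}
\end{align}
For $1\leq v\leq\sqrt7$, we have $2(5-v)(5v^2-2)-3(v+1)^3=(v-1)(23+28v-13v^2)\geq0$. It follows that
\begin{align}
2\kappa^2\geq\frac{x^3}{1+5x}\quad(x\leq2),\qquad
\kappa^2\geq\frac4{11}>\frac13\quad(x\geq2).
\label{eq:k2}
\end{align}
For $x\geq2$, Eq.~\eqref{eq:kappa} also gives
\begin{align}
4\kappa^2-\left(\frac{2x}{5}\right)^2\left(3-\frac{2x}{5}\right)
\geq\frac{8x^2(4-v)^2(v^2+10v-21)}{375(v+1)^2}\geq0 .
\end{align}
The function $\tau^2(3-\tau)$ increases on $[0,2]$, and $2x/5\leq2$. Together with Eq.~\eqref{eq:shell}, this yields
\begin{align}
\tau\geq\frac{2x}{5}\qquad\text{if }x\geq2\text{ or }\tau\geq2 .
\label{eq:taux}
\end{align}

\subsection{Proof of Eq.~\eqref{eq:est1}}
Let $z=r/\rI$. We have $x^2=\Delta+\kappa^2$ and $\Pi^2=\Delta(j^2+r^2)+p^2$. The Cauchy-Schwarz inequality gives $x\Pi\geq\Delta\sqrt{j^2+r^2}+\kappa|p|$, that is,
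\begin{align}
\frac xg\geq\sqrt{1+3z^2}+\frac{\kappa\sqrt{2\rI z}\,(1-z)^{3/2}}{\Delta}.
\label{eq:xg}
\end{align}
If $z\geq2/3$, the first term already exceeds $3/2$.

Suppose that $z<2/3$. Then $\rI>3/2$ and $\omega>8/7$, so Eq.~\eqref{eq:omega} gives
\begin{align}
\frac{25\kappa^2}{(\rI-1)^2}-1=\frac{4(7\omega-8)(4-\omega)}{3(\omega+1)^2}\geq0 .
\end{align}
Since $(6-\rI)(1-z)\geq0$, we obtain $x\leq(6z-1)(\rI-1)/5\leq(6z-1)\kappa$. Thus $z>1/3$ and $\Delta\leq12\kappa^2z(3z-1)$. Moreover,
$27\kappa^2\leq4(\omega-1)^2\leq2(\omega^2+2)=6\rI$,
so $\sqrt{2\rI}\geq3\kappa$.

The convex function $(1-z)^{3/2}/\sqrt z$ lies above its tangent $3/2-2z$ at $z=1/2$. The Cauchy-Schwarz inequality also gives $\sqrt{1+3z^2}\geq(7+12z)/10$. Inserting these bounds into Eq.~\eqref{eq:xg}, we find
\begin{align}
\frac xg\geq\frac{7+12z}{10}+\frac{3-4z}{8(3z-1)}
=\frac{14}{15}+\frac{2(3z-1)}{5}+\frac{5}{24(3z-1)}
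\geq\frac{14}{15}+\frac1{\sqrt3}>\frac32 .
\end{align}

\subsection{Proof of Eq.~\eqref{eq:est2}}
If $D_1\leq4$, then $D\leq D_1-4(1-a)\leq D_1-2\kappa^2$. If $D_1>4$, then $s\neq3$, and $D$ is convex in $a$ at fixed $r$ and $s$. Equation~\eqref{eq:shell} confines $a$ to the interval $[\sqrt s\,|3-s|/2,\,1]$, and we may bound $D$ by its values at the endpoints. In both cases,
\begin{align}
D\leq\max(D_1,D_2),\qquad D_2=\frac{\tau|x-\tau|(r+2s)}{s^{3/2}} .
\end{align}
We also need the polynomial
\begin{align}
\Phi=\frac s\tau\left[3\tau(x+\tau)-2D_1\right]=\tau(x+1)(x+3)+x\tau^2-x(2x+3).
\end{align}

\textit{Case 1: $x<2$ and $\tau<2$.} Here $\tau r(r+s)\leq3(s-1)(s+3)\leq4s^2$, so $D_1\leq4$ by Eq.~\eqref{eq:D1}. It suffices to show that $\Phi+2\kappa^2(2x+3)s/(x\tau)\geq0$. By Eq.~\eqref{eq:k2}, this quantity is at least
\begin{align}
\tau(x+1)(x+3)+\frac{x^2(2x+3)}{\tau(1+5x)}-\frac{x(2x+3)(1+4x)}{1+5x}.
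\end{align}
We bound the sum of the first two terms from below by twice their geometric mean. The result is positive because, for $0<x\leq2$,
\begin{align}
4(x+1)(x+3)(1+5x)-(2x+3)(1+4x)^2=9+50x+20x^2-12x^3>0 .
\end{align}

\textit{Case 2: $x\geq2$ or $\tau\geq2$.} We check Eq.~\eqref{eq:est2} for $D_2$ and $D_1$ separately, using $\tau\geq2x/5$ from Eq.~\eqref{eq:taux}.

If $x\geq\tau$, then $x-\tau\leq3(x+\tau)/7$ and $r+2s\leq3(1+3\tau/2)\leq3s^{3/2}$. Thus $2D_2\leq\frac{18}{7}\tau(x+\tau)$. If $x<\tau$, then $s\geq3$ and $(\tau-x)(r+2s)\leq\tau(2s+1)$. Thus $2D_2\leq14\tau^2/\sqrt{27}<3\tau^2$.

For $D_1$, we need $\Phi+6\kappa^2s/(x\tau)\geq0$. If $\tau\geq2$, then $\Phi>0$. Otherwise $x\geq2$, and Eq.~\eqref{eq:taux} gives $\Phi\geq x(14x^2-10x-45)/25$. This cubic increases for $x\geq2$, equals $-18/25$ at $x=2$, and is positive for $x\geq3$. For $2\leq x\leq3$, Eq.~\eqref{eq:k2} and $s/\tau>3/2$ give $6\kappa^2s/(x\tau)>3/x\geq1$. This completes the proof that $H\geq0$.

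\section{ESCAPE PROBABILITY IN THE NEAR-EXTREMAL LIMIT}
\label{sec:C}
Let $\kappa\to0$ with $r=1+\kappa X$, and define $y_1>0$ by $\coth y_1=X$. We first find the limit of $\yc$ at fixed $c$. The limiting curve was obtained in other coordinates in Ref.~\cite{YGC}.

For $\tau=\kappa\coth\zeta$ with $\zeta>0$, Eq.~\eqref{eq:Z} gives $Z(s)\to\frac12\cosh\zeta$. If $c>1/2$, the root of $Z(s)=ac$ therefore has $\cosh\zeta\to2c$. In this limit $W\to4\tanh^2\zeta$ and $C\to4/\cosh^2\zeta$, and Eq.~\eqref{eq:yc} gives $\yc\to y_1-\zeta$. If $c<1/2$, the inequality $Z(s)\geq(1-\tau)/2$ keeps $\tau$ away from zero. Then $\sinh\yc\geq\tau(\tau-x)/(2s\sqrt\Delta)\to\infty$.

Suppose that $u$ tends to $(\gamma\cosh\eta,\gamma\sinh\eta,0,w)$, where $\gamma=\sqrt{1+w^2}$, and put $\lambda=y_1-\eta$. We shift $y$ by $y_1$ and apply dominated convergence to Eq.~\eqref{eq:P}:
\begin{align}
P\to\frac1{4\pi}\int_{-\pi/3}^{\pi/3}\dd\psi\int_{-\operatorname{arccosh}(2\cos\psi)}^\infty
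\frac{\dd y}{[\gamma\cosh(y+\lambda)-w\cos\psi]^2}.
\label{eq:limit}
\end{align}
Using $y+\lambda$ as the integration variable shows that this limit decreases strictly with $\lambda$.

The domain in Eq.~\eqref{eq:limit} is bounded by three circular arcs. One is the half circle $\cosh y=2\cos\psi$ with $y\leq0$. The others are the meridians $\psi=\pm\pi/3$ with $y\geq0$. They join the half circle tangentially and meet each other at $y=\infty$ with exterior angle $\pi/3$. In the notation of Appendix~\ref{sec:A}, the half circle and the meridians have, respectively,
\begin{align}
\sigma_1=\frac{2w-\gamma\cosh\lambda}{\sqrt3},\qquad \sigma_2=\frac{\sqrt3\,w}{2}.
\end{align}
We parametrize the half circle by $k=(1,-\frac{\sqrt3}2\cos\phi,\frac{\sqrt3}2\sin\phi,\frac12)$. Aberration preserves angles and divides lengths by $-k\cdot u$. The arc lengths on the sky of the emitter are therefore
\begin{align}
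l_1&=\int_{-\pi/2}^{\pi/2}\frac{\sqrt3\,\dd\phi}{2\gamma\cosh\lambda-w-\sqrt3\,\gamma\sinh\lambda\cos\phi}
=\frac{2}{\sqrt{1+\sigma_1^2}}\arccos\left(-\frac{\sqrt3\,\gamma\sinh\lambda}{2\gamma\cosh\lambda-w}\right),\\
l_2&=\int_0^\infty\frac{\dd y}{\gamma\cosh(y+\lambda)-w/2}
=\frac{2}{\sqrt{1+\sigma_2^2}}\operatorname{arccot}\frac{2\gamma e^\lambda-w}{\sqrt{4+3w^2}},
\end{align}
where $\operatorname{arccot}$ takes values in $(0,\pi)$. By the Gauss-Bonnet theorem, the area of the domain is $2\pi-\pi/3+\sigma_1l_1+2\sigma_2l_2$. Hence, for any limiting equatorial velocity,
\begin{align}
P\to\frac5{12}+\frac{\sigma_1l_1+2\sigma_2l_2}{4\pi}.
\label{eq:GB}
\end{align}
This is a closed form for the near-horizon probabilities evaluated numerically in Ref.~\cite{YHGC}. For $w=0$, it gives $7/24$ at $\lambda=0$ and $5/12-\arccos(-3/4)/(\sqrt7\pi)$ at $\sinh\lambda=\sqrt3$. These are the two exact values of Ref.~\cite{YGC}.

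For the prograde plunge, Eq.~\eqref{eq:plunge} and $(\rI-1)^3/\kappa^2\to2$ give $u^3\to1/\sqrt3$ and $u^1\to-(2/\sqrt3)\sinh y_1$. Thus
\begin{align}
w=\frac1{\sqrt3},\qquad \eta=-y_1,\qquad e^\lambda=\frac{X+1}{X-1},\qquad
\sigma_1=-\frac{4}{3(X^2-1)},\qquad\sigma_2=\frac12 .
\end{align}
Substitution into Eq.~\eqref{eq:GB} gives Eq.~\eqref{eq:Pinf}. Since $\lambda$ decreases with $X$, the function $P_\infty$ is strictly increasing.

\end{document}
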